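\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\kb}{\bar{\kappa}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Factorial affine surfaces of non-general type]{Factorial affine surfaces of non-general type in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the factorial affine surfaces whose smooth locus has logarithmic Kodaira dimension 0, over an algebraically closed field of any characteristic and with no hypothesis on units or singularities ({\it Theorem\,\ref{main}}). We also decide when two of them are isomorphic ({\it Theorem\,\ref{iso}}). The smooth ones with trivial units are given by the equations found by Pe\l ka and Ra\'zny over $\C$, whose isomorphism criterion we correct. The singular ones form a single family, parametrized by the $j$-invariant of a plane cubic. The same method describes the factorial surfaces of logarithmic Kodaira dimension $-\infty$ and 1.
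\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of arbitrary characteristic. A {\bf factorial surface} is the spectrum $X$ of a two-dimensional UFD which is finitely generated over $k$. We write $X^\circ$ for its smooth locus, and $\F_d$ for the family of factorial surfaces with $\kb(X^\circ)=d$. The surfaces of non-general type are thus the members of
\[
\F_{-\infty}\cup\F_0\cup\F_1 .
\]
Let $\mathscr{S}_0\subset\F_0$ consist of the smooth surfaces with trivial units.

Gurjar and Miyanishi \cite{GM} studied complex factorial surfaces of non-general type with trivial units, and listed two members of $\mathscr{S}_0$. Freudenburg, Kojima and Nagamine \cite{FKN} showed that this list is incomplete: for every $k$, the surfaces $V_n=\Spec k[x,y,(x-1)/(x^ny-1)]$, $n\ge1$, belong to $\mathscr{S}_0$ and are pairwise non-isomorphic, even stably. Pe\l ka and Ra\'zny \cite{PR} then found all members of $\mathscr{S}_0$ for $k=\C$. Here we remove the hypotheses on the characteristic, the units and the singularities.

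For $d\ge1$, let $J_d$ be the multiplicative group of those $p\in k[t]/(t^d)$ with $p(0)=1$, and let $1_d$ be its identity. We represent $p$ by a polynomial of degree less than $d$, and call $d$ the {\bf length} of $p$. Put $p^\dagger=(1-t)/p\in J_d$. For $p\in J_d$, $q\in J_e$ and $a_i\in k$, consider the following surfaces.
\begin{itemize}
\item $T=\Spec k[x^{\pm1},y^{\pm1}]$.
\item $N(p)\subset\A^3$ is defined by $x^du=y-p(x)$ and $y\ne0$.
\item $S(p,q)\subset\A^4$ is defined by $x^du=y-p(x)$ and $y^ev=x-q(y)$.
\item $X_j\subset\A^3$ is defined by
\[
y^2+a_1txy+a_3t^3y=x^3+a_2t^2x^2+a_4t^4x+a_6t^6+t^5 ,
\]
where the Weierstrass cubic with coefficients $a_i$ is either smooth with invariant $j\in k$, or nodal, in which case $j=\infty$.
\end{itemize}
Our results are these.
\begin{enumerate}
\item Up to isomorphism, $\F_0$ consists exactly of the surfaces $T$, $N(p)$, $S(p,q)$ and $X_j$. In particular, $\mathscr{S}_0$ consists of the surfaces $S(p,q)$. \,({\it Theorem\,\ref{main}})
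\item The only isomorphisms between surfaces $S(p,q)$ with different parameters come from $S(p,q)\cong S(q,p)$ and $S(p,1_1)\cong S(p^\dagger,1_1)$. The isomorphism problem is also solved for the other families. \,({\it Theorem\,\ref{iso}})
\item Apart from the $X_j$, every factorial surface of non-general type is obtained from a graded factorial surface by an explicit modification along finitely many orbits. For members of $\F_1$ this presentation is unique. \,({\it Theorems\,\ref{graded} and \ref{main}})
\end{enumerate}
It follows that the number of isomorphism classes in $\mathscr{S}_0$, stable or not, is exactly the cardinality of $k$. The surface $V_n$ is $S(1_n,1_1)$, in the coordinates $x$ and $1-x^ny$. We also classify the forms of the surfaces $S(p,q)$ over every perfect field ({\it Corollary\,\ref{perfect}}), and the complex surfaces $S(p,q)$ up to biholomorphism ({\it Corollary\,\ref{analytic}}). The latter problem was left open in \cite[Remark 1.5]{PR}.

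The surfaces $S(p,q)$ are due to \cite{PR}, where they are written $S_{p_1,p_2}$ with $p_1=t^{d-1}p(1/t)$ and $p_2=t^{e-1}q(1/t)$. Theorems 1.1 and 1.6(a) of that paper (we quote the arXiv version) state that $\{p_1,p_2\}$ is an isomorphism invariant and that there are at most two automorphisms. This is correct when $d,e\ge2$, but not in general: for example, $S_{t,1}\cong S_{t-1,1}$. The extra isomorphism is a mutation, in the sense of cluster algebras. Indeed, $S_{1,1}$ is the cluster surface of type $A_2$, whose ten automorphisms were determined by Blanc and Dolgachev \cite{BD}.

As in \cite{GM,PR}, the proof passes to a minimal model and uses the fact that the boundary generates the Picard group. Minimal models with $\kb=0$ were studied by Fujita \cite{Fujita} and, in arbitrary characteristic, by Kojima \cite{Kojima}; we do not need their lists. Our modifications are affine modifications \cite{KZ}, and correspond to Fujita's half-point attachments. The $X_j$ are open subsets of the classical del Pezzo surfaces of degree one with an $E_8$ point \cite{Demazure}. Over $\C$ and for trivial units, the study of the cases $\kb=-\infty$ and $\kb=1$ goes back to \cite{GM}; see also \cite{Miyanishi}. Positively graded factorial surfaces were classified by Mori \cite{Mori}.

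\section{Preliminaries}

\subsection{Some Notation}
The letter $C$ stands for a nonempty open subset of $\A^1=\Spec k[t]$, and $\A^1_*=\A^1\setminus\{0\}$. Let $X=\Spec R$ be a factorial surface. The complement of a nonempty affine open subset has pure codimension one. Such a subset is therefore $\Spec R_f$, where $f=f_1\cdots f_m$ is a product of non-associate primes, and
\begin{equation}\label{open}
R_f^*=R^*\times f_1^{\Z}\times\cdots\times f_m^{\Z},\qquad R=\{h\in R_f\mid \ord_{f_i}h\ge0\text{ for all }i\}.
\end{equation}
We use Nagata's criterion: a noetherian domain is a UFD if it becomes one after inverting a product of prime elements.

For a smooth surface $U$ with SNC completion $(V,\Delta)$, put $L_m(U)=H^0(V,m(K_V+\Delta))$. This space of rational forms does not depend on the completion, and $L_m(U)\subset L_m(U')$ for $U'\subset U$ open. We have
\[
L_m(C\times\A^1)=0,\qquad L_m(C\times\A^1_*)\subset k(t)\Bigl(dt\wedge\frac{dy}{y}\Bigr)^m,\qquad L_m(T)=k\,\omega^m,
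\]
where $\omega=(dx/x)\wedge(dy/y)$.

\subsection{Minimal Models}
The minimal model program and abundance hold for log surfaces in every characteristic \cite{Fujino,Tanaka}. We need the following case.

\begin{theorem}\label{MMP}
Let $\Delta$ be a reduced SNC divisor on a smooth projective surface $V$. There is a birational morphism $\pi:V\to Y$ onto a normal $\mathbb{Q}$-factorial projective surface such that, with $B=\pi_*\Delta$, the pair $(Y,B)$ is dlt and the following hold.
\begin{itemize}
\item[{\bf (a)}] If $\kb(V\setminus\Delta)\ge0$, then $K_Y+B$ is semiample of Iitaka dimension $\kb(V\setminus\Delta)$.
\item[{\bf (b)}] Otherwise, either $\rho(Y)=1$ and $-(K_Y+B)$ is ample, or $Y$ has a fibration over a curve such that $K_Y+B$ has negative degree on the fibers.
\end{itemize}
\end{theorem}

The local structure of such a pair is as follows \cite[Theorem 2.31 and Section 3.3]{Kollar}. The components $B_i$ of $B$ are smooth, and they meet only in normal crossings at smooth points of $Y$. The minimal resolution of a singular point $P\in B$ of $Y$ is a chain of smooth rational curves, which the proper transform of $B$ meets once, transversally, in an end component. If $d_P\ge2$ is the determinant of this chain, then
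\begin{equation}\label{adj}
(K_Y+B)\cdot B_i=2g(B_i)-2+B_i\cdot(B-B_i)+\sum_{P\in B_i}\Bigl(1-\frac1{d_P}\Bigr).
\end{equation}
The minimal resolution of a singular point outside $B$ is a rational chain, or a rational fork whose three twigs have determinants satisfying $\sum 1/d_i>1$. Here determinants are those of the negative of the intersection matrix.

A {\bf star} consists of a central curve of self-intersection $-b$, to which chains of curves of self-intersection at most $-2$ are attached by their ends. Let $d_1,\dots,d_s$ be the determinants of these chains. Let $e_i$ be the determinant of the $i$-th chain with the component meeting the center deleted, so that $0<e_i<d_i$. The star has determinant
\[
\delta=d_1\cdots d_s\Bigl(b-\sum e_i/d_i\Bigr).
\]

\begin{lemma}\label{star}
Suppose that $\delta=\pm1$.
\begin{itemize}
\item[{\bf (a)}] The $d_i$ are pairwise coprime.
\item[{\bf (b)}] Suppose also that $s=3$ and $\sum1/d_i>1$. If $\delta=1$, the star is the $E_8$ configuration of $(-2)$-curves. If $\delta=-1$, then $b=1$ and the chains are single curves of self-intersections $-2,-3,-5$.
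\end{itemize}
\end{lemma}

\begin{proof}
A common divisor of two of the $d_i$ divides $\delta$. In part (b) we therefore have $(d_i)=(2,3,5)$ and $\delta=30b-15-10e_2-6e_3$. Reduction modulo 3 and 5 gives $(b,e_2,e_3)=(2,2,4)$ for $\delta=1$, and $(1,1,1)$ for $\delta=-1$. A chain is determined by $d_i/e_i$ through its continued fraction.
\end{proof}

\subsection{Curvilinear Modifications}
Let $\Spec A$ be a factorial surface, $f\in A$ a prime, and $P$ a smooth point of the curve $f=0$. A {\bf center} of length $d\ge1$ over $f$ at $P$ is an $\mathfrak m_P$-primary ideal $I$ with $IA_P=(f^d,g)$, where $f,g$ is a regular system of parameters at $P$. Suppose given centers $I_i$ of length $d_i$ over $f_i$ at $P_i$, with $f_j(P_i)\ne0$ for $j\ne i$. Their {\bf modification} is the ring
\[
A'=A[I_1/f_1^{d_1},\dots,I_m/f_m^{d_m}].
\]

\begin{lemma}\label{mod}
With this notation:
\begin{itemize}
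\item[{\bf (a)}] $A'/f_iA'$ is a polynomial ring in the residue of $g_i/f_i^{d_i}$. The ring $A'$ is a UFD, and $A'^*=A^*$.
\item[{\bf (b)}] The valuation $\nu=\ord_{f_i}$ of $A'$ determines $d_i$ and $I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Drop the index $i$. Over points other than $P$, the element $f$ is invertible in $A'$. Over $P$ we get $A_P[u]/(f^du-g)$, because $f^d,g$ is a regular sequence. Hence $A'/fA'=k[u]$. Since $A$ and $A'$ agree after inverting all the $f_i$, part (a) follows from Nagata's criterion and (\ref{open}).

Every element of $A_P$ can be written $\alpha f^n+\beta g$, with $\alpha$ zero or a unit. It follows that $d$ is the largest value of $\nu(g')$ as $f,g'$ runs over regular systems of parameters at $P$, and that $I=\{a\in A\mid\nu(a)\ge d\}$.
\end{proof}

\begin{proposition}\label{recog}
Let $A\subset R$ be coordinate rings of factorial surfaces. Let $f_1,\dots,f_m$ be non-associate primes of both rings, and assume that $A$ and $R$ agree after inverting $f_1\cdots f_m$. Assume also that, whenever $f_iR\cap A$ is maximal, it is a smooth point $P_i$ of the curve $f_i=0$ in $\Spec A$. Then $R$ is the modification of $A$ at centers over those $f_i$, located at the points $P_i$.
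\end{proposition}

\begin{proof}
If $f_iR\cap A$ is not maximal, it equals $f_iA$. Then $A$ and $R$ have the same local ring at $f_i$, and $f_i$ can be deleted from the list. So assume that all these ideals are maximal. Note that $f_j(P_i)\ne0$ for $j\ne i$.

Write $f=f_i$, and let $\nu=\ord_f$ on $R$. Choose $g_1\in A$ so that $f,g_1$ are parameters at $P_i$. Suppose that $g_n$ is defined and $\nu(g_n)\ge n$. If $g_n/f^n$ has residue $c\in k$, put $g_{n+1}=g_n-cf^n$.

If this never stops, then every element of $A$ is approximated by polynomials in $f$ to arbitrarily high $\nu$-order, so the residue field of $\nu$ is $k$. But this residue field is the function field of a curve. Hence some $g_d/f^d$ has nonconstant residue.

Let $I_i$ be the center defined by $(f^d,g_d)$, and let $A'$ be the modification at all the $I_i$. Then $A'\subset R$ by (\ref{open}). The prime ideal $f_iR\cap A'$ is not maximal, so it equals $f_iA'$. Thus $\ord_{f_i}$ is the same for both rings, and $A'=R$ by (\ref{open}).
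\end{proof}

\section{Surfaces defined by Modifications}

\subsection{Surfaces Containing a Torus}
The surface $N(p)$ is the modification of $k[x,y^{\pm1}]$ at the center $(x^d,y-p(x))$. The surface $S(p,q)$ is the modification of $k[x,y]$ at the centers $(x^d,y-p(x))$ and $(y^e,x-q(y))$. Indeed, the equations in the {\it Introduction} define irreducible surfaces, since they cut out $T$ where $xy\ne0$ and a curve where $xy=0$.

\begin{theorem}\label{torus}
\begin{itemize}
\item[{\bf (a)}] The surfaces $T$, $N(p)$ and $S(p,q)$ are smooth members of $\F_0$, whose units modulo $k^*$ have rank $2$, $1$ and $0$, respectively. In each case $L_1=k\omega$. The divisor of $\omega$ is $(d-1)\{x=0\}$ on $N(p)$, and
\begin{equation}\label{divisor}
(d-1)\{x=0\}+(e-1)\{y=0\}\quad\text{on }S(p,q).
\end{equation}
\item[{\bf (b)}] Every $X\in\F_0$ with an open subset isomorphic to $T$ is one of these surfaces.
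\end{itemize}
\end{theorem}

\begin{proof}
Factoriality and the unit groups are given by {\it Lemma\,\ref{mod}}. The complement of $T$ consists of smooth principal curves, so the surfaces are smooth. Along $x=0$ the functions $x,u$ are local coordinates, $y$ is a unit, and $\omega=x^{d-1}y^{-1}dx\wedge du$. By symmetry this gives the divisor of $\omega$. A wedge of two forms $dh/h$ has at most a simple pole along any curve of a smooth completion. Hence $\omega^m\in L_m\subset L_m(T)=k\omega^m$, which proves part (a).

For part (b), let $X=\Spec R$ and $T=\Spec R_f$. By (\ref{open}), $m\le2$. If $m=0$, then $X=T$. Otherwise we can choose coordinates $x,y$ on $T$ such that $x=f_1$, and either $y\in R^*$ or $y=f_2$. Apply {\it Proposition\,\ref{recog}} to $A=k[x,y^{\pm1}]$ or $A=k[x,y]$, respectively. Each $f_i$ must carry a center, since otherwise $X$ contains $\A^1\times\A^1_*$. After rescaling $x$ and $y$, the centers lie at $(0,1)$ and, if $m=2$, at $(1,0)$. Such centers have the form $(x^d,y-p(x))$ and $(y^e,x-q(y))$.
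\end{proof}

\subsection{Surfaces Containing a Cylinder}
The next statement is well known for smooth surfaces; see \cite{Miyanishi}.

\begin{proposition}\label{cylinder}
A factorial surface with an open subset $C\times\A^1$ is isomorphic to $C'\times\A^1$ for some open $C'\subset\A^1$.
\end{proposition}

\begin{proof}
Write $R_f=\OO(C)[y]$ with $y\in R$. The ring $\Lambda=R\cap\OO(C)$ is factorially closed in $R$. It contains the $f_i$ as primes, and $\Lambda_f=\OO(C)$. Being a normal subring of $\OO(C)$ with the same fraction field, $\Lambda$ equals $\OO(C')$ for an open subset $C'\subsetneq\PP^1$.

By {\it Proposition\,\ref{recog}}, $R$ is a modification of $\Lambda[y]$. The centers have the form $(f_i^{d_i},y-c_i)$ with $c_i\in\Lambda$, and by the Chinese remainder theorem we may take all $c_i$ equal to one element $c$. Then $R=\Lambda[(y-c)/\prod f_i^{d_i}]$.
\end{proof}

A {\bf graded surface} is a factorial surface $\Spec A$ with a faithful $\mathbb{G}_m$-action, that is, with an effective $\Z$-grading of $A$. An {\bf orbit modification} of it is a modification at finitely many centers, possibly none, such that each $f_i$ is homogeneous and no $P_i$ is a fixed point. The curve $f_i=0$ is then the closure of the orbit of $P_i$, and is the only invariant curve through $P_i$.

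\begin{theorem}\label{graded}
Let $X=\Spec R$ be a factorial surface.
\begin{itemize}
\item[{\bf (a)}] $X$ has an open subset of the form $C\times\A^1_*$ if and only if $X$ is an orbit modification of a graded surface $\Spec A$.
\item[{\bf (b)}] If moreover $X\in\F_1$, then the subring $A\subset R$, its grading up to sign, and the centers are determined by $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$ be an orbit modification of $\Spec A$. Choose a homogeneous $f\ne0$, divisible by all the $f_i$, such that $A_f$ has a unit $y$ of degree 1. Then $R_f=A_f=(A_f)_0[y^{\pm1}]$. The ring $(A_f)_0$ is a one-dimensional affine UFD, so it has the form $\OO(C)$.

Conversely, suppose that $R_f=\OO(C)[y^{\pm1}]$ with $f=f_1\cdots f_m$, and grade this ring by the degree in $y$. Its units are homogeneous; this includes the $f_i$ and the units of $R$. Let $A$ be the span of the homogeneous elements of $R$, so that $A_f=R_f$. Factors of homogeneous elements are homogeneous. Hence $A$ is generated by $R^*$, the $f_i$, and the remaining homogeneous primes of $R$, which up to units are
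\[
(t-c)\prod f_i^{-\ord_{f_i}(t-c)},\qquad c\in C .
\]
The exponents here are independent of $c$, with finitely many exceptions. So all but finitely many of these primes lie in a two-dimensional vector space. As $R^*/k^*$ is finitely generated, $A$ is a finitely generated algebra.

A homogeneous element of $f_iR$ lies in $f_iA$. It follows that $f_i$ is prime in $A$, so $A$ is a UFD. It also follows that, if $f_iR\cap A$ is maximal, then it is not homogeneous. The corresponding point is then not fixed, so its orbit is open in the curve $f_i=0$, and it is a smooth point of that curve. {\it Proposition\,\ref{recog}} now proves part (a).

For part (b), take any presentation of $X$ as an orbit modification, let $C$ and $y$ be as in the first paragraph, and put $K=k(C)$. Each $L_m(X^\circ)$ lies in $K(dt\wedge dy/y)^m$. Since $\kb(X^\circ)=1$, the field $K$ is the algebraic closure in $k(X)$ of the field generated by ratios of such forms. Among the places of $K(y)$ over $K$, the forms have poles exactly at $y=0$ and $y=\infty$. Thus $X$ determines the group $H=K^*y^{\Z}$ of homogeneous fractions, and the degree on $H$ up to sign.

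A homogeneous prime of $A$ not associated to $f_i$ does not vanish at $P_i$. So an element of $H$ has the same order along $f_i$ in $A$ and in $R$. Therefore $H\cap R=H\cap A$, and this set spans $A$. Finally, the centers are determined by the curves contracted by $X\to\Spec A$, by {\it Lemma\,\ref{mod}(b)}.
\end{proof}

\section{Surfaces defined by Plane Cubics}

\subsection{Definition}
Let $w=\eta^2+a_1\xi\eta+a_3\eta-\xi^3-a_2\xi^2-a_4\xi-a_6$, and let $\Gamma_w\subset\PP^2$ be the corresponding integral cubic. Its point $O$ at infinity is a flex, whose tangent is the line $\ell$ at infinity. Define $X_w\subset\A^3$ by
\[
t^6\,w(x/t^2,y/t^3)=t^5 .
\]
Let $Z_w$ be obtained by blowing up $O$ eight times along $\Gamma_w$, with successive exceptional curves $G_1,\dots,G_8$. Proper transforms keep their names. On $Z_w$ the curve $\Gamma_w$ is anticanonical, and it is disjoint from $E=\ell+G_1+\dots+G_7$. The divisor $E$ is an $E_8$ configuration of $(-2)$-curves.

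\begin{theorem}\label{cubic}
\begin{itemize}
\item[{\bf (a)}] $X_w$ is a factorial surface with trivial units. The origin is its only singular point, and $X_w^\circ\cong Z_w\setminus(\Gamma_w\cup E)$.
\item[{\bf (b)}] $X_w\in\F_0$ if $\Gamma_w$ is smooth or nodal, and $X_w\in\F_{-\infty}$ if $\Gamma_w$ is cuspidal.
\item[{\bf (c)}] $X_w\cong X_{w'}$ if and only if $\Gamma_w\cong\Gamma_{w'}$.
\end{itemize}
\end{theorem}

\begin{proof}
Modulo $t$, the equation of $X_w$ is $y^2=x^3$. Where $t\ne0$, it is $tw(\xi,\eta)=1$, with $\xi=x/t^2$ and $\eta=y/t^3$. So the coordinate ring is a domain, $t$ is prime, and inverting $t=1/w$ gives $k[\xi,\eta,1/w]$. By Nagata's criterion and (\ref{open}), $X_w$ is factorial with trivial units. The origin is visibly singular.

Put $U=Z_w\setminus(\Gamma_w\cup E)$, so that $U\setminus G_8\cong X_w\setminus\{t=0\}$. Near $O$, use the coordinates $z=\xi/\eta$ and $s=1/\eta$. The cubic has local equation $h=s^3w=\epsilon s-z^3$, where $\epsilon(O)=1$. Along $G_8$ the functions $z$ and $h$ have orders 1 and 8, so $s/z^3$ has residue 1. The function $\tau=z^8/h$ identifies $G_8\cap U$ with $\A^1_*$. Now
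\[
t=s^3/h,\qquad x=s^5z/h^2,\qquad y=s^8/h^3 .
\]
These functions are regular on $U$, and restrict to $(0,\tau^2,\tau^3)$ on $G_8\cap U$. We obtain a bijective birational morphism $U\to X_w\setminus\{0\}$, which is an isomorphism by Zariski's main theorem. This proves part (a).

For part (b), resolve the singular point of $\Gamma_w$, if there is one, to obtain an SNC completion $(V,\Delta)$ of $U$. If $\Gamma_w$ is smooth or nodal, then $K_V+\Delta\sim E$. If it is cuspidal, then $K_V+\Delta\sim E-G$, where $G$ is the third and last exceptional curve over the cusp. Since $E$ is negative definite, $h^0(mE)=1$ for $m\ge1$, and the claim follows.

Isomorphic Weierstrass cubics, singular or not, differ by a projective transformation fixing $O$. The corresponding surfaces are then isomorphic by part (a). Conversely, a smooth $\Gamma_w$ is the only irrational boundary curve in any SNC completion of $X_w^\circ$, while for singular $\Gamma_w$ there is no such curve. The nodal and cuspidal cases are distinguished by part (b).
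\end{proof}

In particular, the surface $X_j$ of the {\it Introduction} depends only on $j\in k\cup\{\infty\}$.

\subsection{A Characterization}
By an {\bf $E_8$ point} we mean a normal surface singularity whose minimal resolution is the $E_8$ configuration of $(-2)$-curves.

\begin{proposition}\label{E8}
Let $Z$ be a normal projective rational surface with $\rho(Z)=1$, which is singular and has only $E_8$ points as singularities. Let $B\in|-K_Z|$ lie in the smooth locus. If $Z\setminus B$ is an open subset of a factorial surface $X$, then $X=Z\setminus B\cong X_w$ for some $w$.
\end{proposition}

\begin{proof}
The surface $Z$ is locally factorial, and $-K_Z$ is ample. Let $\sigma:\tilde Z\to Z$ be the minimal resolution. If there are $n$ singular points, then $0<K_Z^2=10-(1+8n)$. Hence $n=1$ and $K_Z^2=1$, and all members of $|-K_Z|$ are integral. By Riemann--Roch, $h^0(-K_Z)\ge2$, so some member passes through the singular point. Write its pullback as $G+\Xi$, where $G$ is the proper transform and $\Xi\ne0$ is supported on the exceptional divisor $E$.

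We have $K_{\tilde Z}\cdot G=-1$ and $G^2=1+\Xi^2\le-1$. So $G$ is a $(-1)$-curve and $\Xi^2=-2$. Since $\Xi\cdot E_i=-G\cdot E_i\le0$ for each component $E_i$ of $E$, the divisor $\Xi$ is the highest root of $E_8$. Therefore $G$ meets $E$ once, transversally, at the end of its longest arm.

Contract $G$ and then, in order, the seven curves of the longest chain in $E$. The result has Picard number one, so it is $\PP^2$, and the remaining component of $E$ becomes a line $\ell$. Being anticanonical, $B$ has intersection number 1 with each curve at the moment that curve is contracted. So $B$ maps isomorphically onto a cubic, and we have blown up a smooth point $O$ eight times along this cubic. The cubic meets $\ell$ only at $O$, since $B\cap E=\emptyset$. It thus has a Weierstrass equation $w$, and $\tilde Z=Z_w$.

By {\it Theorem\,\ref{cubic}(a)}, the normal affine surfaces $Z\setminus B$ and $X_w$ have isomorphic smooth loci, so they are isomorphic. Since their units are trivial, (\ref{open}) gives $X=Z\setminus B$.
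\end{proof}

\section{The Classification}

\begin{theorem}\label{main}
Let $X$ be a factorial surface over an algebraically closed field.
\begin{itemize}
\item[{\bf (a)}] $X\in\F_{-\infty}$ if and only if $X$ is isomorphic to $C\times\A^1$ for some open $C\subset\A^1$, or to the surface $y^2=x^3+t^5$.
\item[{\bf (b)}] $X\in\F_0$ if and only if $X$ is isomorphic to one of the surfaces $T$, $N(p)$, $S(p,q)$, $X_j$.
\item[{\bf (c)}] $X\in\F_1$ if and only if $X$ is an orbit modification of a graded surface and does not occur in part {\rm (a)} or {\rm (b)}.
\end{itemize}
\end{theorem}

\begin{proof}
The surfaces in (a) and (b) have the stated dimensions by {\it Theorems\,\ref{torus} and \ref{cubic}}. Orbit modifications have $\kb\le1$ by {\it Theorem\,\ref{graded}(a)}. It remains to show that every $X$ with $\kb(X^\circ)\le1$ is as described.

\medskip\noindent{\bf Step 1: The minimal model.}
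Choose a normal projective completion of $X$ whose boundary supports an ample divisor, and resolve it to get an SNC completion $(V,\Delta)$ of $X^\circ$. Write $\Delta=D+E$, where $D$ lies over the boundary and $E$ over the singular points of $X$. Then $D$ is connected and supports an effective nef and big divisor, and every curve not contained in $E$ meets $D$.

If $\kappa(V)\ge0$, then $K_V+\Delta$ is big. So $\kappa(V)=-\infty$, and $V$ is birationally ruled \cite{Mumford}. The group $\Pic V$ is generated by the components of $\Delta$, hence finitely generated. Therefore $V$ is rational.

Take $\pi:V\to Y$ and $B$ as in {\it Theorem\,\ref{MMP}}. The set $\pi(D)$ is connected and is not a point, so it lies in $B$. Let $P\in Y\setminus B$. The fiber $\pi^{-1}(P)$ misses $D$, so any curve in it belongs to $E$. A connected component of $E$ which meets this fiber is contracted to $P$, since otherwise its image would lie in $B$. So the fibers of $\pi$ over $Y\setminus B$ are fibers of $V\setminus D\to X$. By normality, $Y\setminus B$ is an open subset of $X$. In particular, the components of $B$ generate the class group of $Y$.

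\medskip\noindent{\bf Step 2: Fibrations.}
Suppose that $Y$ has a fibration over a curve, with generic fiber $F$ over the function field $K$, and that $\deg(K_Y+B)|_F\le0$. Since $B$ supports a big divisor, $\deg B|_F>0$. So the regular curve $F$ has negative canonical degree, and is a conic. By Tsen's theorem it has a rational point, so $F\cong\PP^1_K$ and $\deg B|_F\le2$.

As $\Pic(F\setminus B)=0$, the divisor $B|_F$ contains a point of degree one. It therefore consists of one or two rational points. Hence $X$ contains $C\times\A^1$ if $\deg(K_Y+B)|_F<0$, and $C\times\A^1_*$ if the degree is zero. By {\it Theorem\,\ref{graded}} and {\it Proposition\,\ref{cylinder}}, this settles the case $\kb=1$, and the fibered case of $\kb=-\infty$.

\medskip\noindent{\bf Step 3: Unimodularity.}
Let $\tilde Y\to Y$ be the minimal resolution, and let $\Theta$ be the reduced preimage of $B\cup{\rm Sing}\,Y$. The components of $\Theta$ generate the unimodular lattice $\Pic\tilde Y$. Distinct connected components of $\Theta$ span orthogonal sublattices, so each of these sublattices is a unimodular direct summand. Thus every connected component of $\Theta$ has determinant $0$ or $\pm1$.

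Over a singular point outside $B$, the determinant is positive, and for a chain it is at least 2. By {\it Lemma\,\ref{star}(b)}, all singular points outside $B$ are $E_8$ points.

Next, let $B'$ be an irreducible connected component of $B$. Its preimage is a star of determinant $-(\prod d_P)B'^2$. If $B'^2=0$, then $B'$ is orthogonal to the whole class group of $Y$, which is absurd. So this determinant is $\pm1$.

\medskip\noindent{\bf Step 4: The boundary when $\kb=0$.}
Now $K_Y+B\equiv0$. Suppose that a connected component $B'$ of $B$ is a tree of rational curves.

If $B'$ is irreducible, then (\ref{adj}) gives $\sum(1-1/d_P)=2$. This is impossible, because the integers $d_P\ge2$ are pairwise coprime by Step 3 and {\it Lemma\,\ref{star}(a)}.

If $B'$ is reducible, then (\ref{adj}) shows that a tip of $B'$ carries exactly two singular points, both with $d_P=2$. Let $T_1,T_2$ be the $(-2)$-curves over them. The divisor $T_1-T_2$ has even intersection with every component of $\Theta$. By unimodularity, $T_1-T_2\sim2M$ for some divisor $M$. But then $M^2=-1$ and $K_{\tilde Y}\cdot M=0$, contradicting $M^2\equiv K_{\tilde Y}\cdot M\pmod 2$.

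So each connected component of $B$ contains a cycle or a curve of positive genus. By (\ref{adj}), it is a cycle of rational curves or a smooth curve of genus one, and it contains no singular point of $Y$. Numerical and linear equivalence agree on $\tilde Y$, so we have shown:
\begin{itemize}
\item[$(*)$] $B\in|-K_Y|$ is reduced, has at worst nodes, and lies in the smooth locus; $Y\setminus B$ is an open subset of $X$; and all singularities of $Y$ are $E_8$ points.
\end{itemize}

\medskip\noindent{\bf Step 5: Conclusion when $\kb=0$.}
Property $(*)$ implies that $Y$ is locally factorial. Let $G$ be a curve with $G^2<0$ and $K_Y\cdot G<0$. By adjunction, $G\cong\PP^1$ and $G^2=K_Y\cdot G=-1$. Since $G$ is a smooth Cartier divisor, $Y$ is smooth along it.

We have $B\cdot G=1$. So either $G\not\subset B$ and $G$ meets $B$ once, or $G\subset B$ and $G$ meets the rest of $B$ transversally in two points. In both cases $G$ is contracted to a point of the image of $B$, and $(*)$ is preserved. Since $K_Y$ is never nef, running the $K_Y$-minimal model program reduces us to two cases.

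\smallskip
{\it Case 1: $Y$ has a fibration over $\PP^1$ with irreducible fibers, on which $K_Y$ is negative.} As in Step 2, a general fiber $F$ is $\PP^1$. If $mG$ is a fiber, then $2p_a(G)-2=-2/m$, so $m=1$ and $G\cong\PP^1$. Thus $Y$ is a $\PP^1$-bundle. Since $B\cdot F=2$ and the components of $B$ generate $\Pic Y$, the curve $B$ consists of two sections $H_1,H_2$ and some fibers.

By adjunction, $H_1\cdot(B-H_1)=2$. So at most two fibers lie in $B$ or meet $H_1\cap H_2$. Remove two fibers which include these. What remains of $Y\setminus B$ is a $\PP^1$-bundle over $\A^1_*$ minus two disjoint sections, which is $T$. Now {\it Theorem\,\ref{torus}(b)} applies.

\smallskip
{\it Case 2: $\rho(Y)=1$.} If $Y$ is singular, then $X\cong X_j$ by {\it Proposition\,\ref{E8}} and {\it Theorem\,\ref{cubic}(b)}. Otherwise $Y=\PP^2$, and the cubic $B$ is reducible because its components generate $\Pic Y$. So $B$ is a triangle, or a line and a transversal conic. Then $Y\setminus B$ is $T$ or $\A^2\setminus\{xy=1\}$. The latter contains the torus with coordinates $x$ and $xy-1$, so {\it Theorem\,\ref{torus}(b)} applies again.

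\medskip\noindent{\bf Step 6: The remaining case of $\kb=-\infty$.}
Here $\rho(Y)=1$ and $-(K_Y+B)$ is ample. Any two components of $B$ meet. By (\ref{adj}), either the preimage of $B$ in $\tilde Y$ is a rational chain, or $B\cong\PP^1$ carries three singular points with $\sum1/d_P>1$.

In the first case the chain is not negative definite, and the following standard moves do not change its complement. Contract $(-1)$-curves of the chain until some component $F$ has $F^2\ge0$. Blow up on $F$, at a node of the chain if there is one, until $F^2=0$. If $F$ has two neighbors, use elementary transformations at its nodes to make the left neighbor a $(-1)$-curve. Contract that neighbor, and blow up the right node to restore $F^2=0$. After repeating this, $F$ is an end of the chain. The pencil $|F|$ then shows that $X$ contains some $C\times\A^1$, and {\it Proposition\,\ref{cylinder}} applies.

In the second case $B^2>0$, so the star over $B$ has determinant $-1$ by Step 3. By {\it Lemma\,\ref{star}(b)}, it is a $(-1)$-curve meeting curves of self-intersections $-2,-3,-5$. Resolve these three points of $Y$, and contract the first three curves of the star in turn. We get a surface $Z$ with $\rho(Z)=1$, on which the last curve becomes a cuspidal curve $B_Z$ of arithmetic genus one, lying in the smooth locus.

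By adjunction $K_Z+B_Z\equiv0$, so $B_Z\in|-K_Z|$. Also $Z\setminus B_Z=Y\setminus B$. The complement of an irreducible cubic in $\PP^2$ is not factorial, so $Z$ is singular. By {\it Proposition\,\ref{E8}} and {\it Theorem\,\ref{cubic}}, $X\cong X_w$ with $w=\eta^2-\xi^3$.
\end{proof}

The proof also shows that the singular point of $X_j$ is an $E_8$ point.

\section{Isomorphism Classes in $\F_0$}

\subsection{Isomorphisms and Automorphisms}

\begin{theorem}\label{iso}
\begin{itemize}
\item[{\bf (a)}] No two of the four families $T$, $N(p)$, $S(p,q)$, $X_j$ share an isomorphism class, and $X_j\cong X_{j'}$ only if $j=j'$.
\item[{\bf (b)}] $N(p)\cong N(p')$ if and only if $p,p'$ have the same length $d$ and $p'(c\,t\,p(t)^n)=p(t)^{\pm1}$ in $J_d$, for some $c\in k^*$ and $n\in\Z$.
\item[{\bf (c)}] $S(p,q)\cong S(p',q')$ if and only if $\{p,q\}=\{p',q'\}$, or $\{p,q\}=\{r,1_1\}$ and $\{p',q'\}=\{r^\dagger,1_1\}$ for some $r$.
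\item[{\bf (d)}] The group ${\rm Aut}\,S(p,q)$ is dihedral of order $10$ if $p=q=1_1$. It has order $2$ if $p=q\ne1_1$, or if $\{p,q\}=\{r,1_1\}$ with $r=r^\dagger\ne1_1$. Otherwise it is trivial.
\end{itemize}
\end{theorem}

For $d\ge2$, the equation $r=r^\dagger$ has exactly one solution in $J_d$ if ${\rm char}\,k\ne2$, and none if ${\rm char}\,k=2$.

\begin{proof}
Part (a) follows from {\it Theorems\,\ref{torus}(a) and \ref{cubic}}.

For part (b), the divisor of $\omega$ determines $d$, and there is nothing more to prove if $d=1$. If $d\ge2$, it also determines the curve $x=0$. So the coordinates of any other presentation are $x'=cxy^n$ and $y'=y^{\pm1}$. Conversely, every such pair gives a presentation, by the proof of {\it Theorem\,\ref{torus}(b)}. Its parameter $p'$ is determined by $y'\equiv p'(x')\pmod{x^d}$. Since $y\equiv p(x)\pmod{x^d}$, this is the stated relation.

Now let $X=\Spec R\in\mathscr{S}_0$. A {\bf frame} is an ordered pair $(x,y)$ of primes of $R$ such that
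\[
R_{xy}=k[x^{\pm1},y^{\pm1}],\qquad y\equiv1\pmod x,\qquad x\equiv1\pmod y .
\]
By the proof of {\it Theorem\,\ref{torus}(b)}, a frame identifies $X$ with some $S(p,q)$. We call $(p,q)$ its {\bf type}. The element $p\in J_d$ is characterized by the fact that $(y-p(x))/x^d$ is regular and nonconstant along $x=0$, and similarly for $q$. Isomorphisms $X\to S(p,q)$ correspond bijectively to frames of type $(p,q)$, so it suffices to list all frames. The frame $(y,x)$ has type $(q,p)$.

Suppose that $(x,y)$ has type $(p,1_1)$, so that $yv=x-1$. We claim that
\begin{equation}\label{mutation}
(x,-v)\text{ is a frame of type }(p^\dagger,1_1).
\end{equation}
Put $y'=-v$. From $yy'=1-x$ we get $y'\equiv1\pmod x$ and $x\equiv1\pmod{y'}$. From $R_x=k[x^{\pm1},y,y']$ we get $R_{xy'}=k[x^{\pm1},y'^{\pm1}]$ and $R/y'R=k[y]$. So $(x,y')$ is a frame. Its type is read off from
\[
\frac{x-1}{y'}=-y,\qquad \frac1{x^d}\Bigl(y'-\frac{1-x}{p(x)}\Bigr)=-\frac{(1-x)\,u}{y\,p(x)} .
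\]

Fix a frame $(x,y)$ with lengths $d\ge e$. Let $(x',y')$ be any frame, ordered so that its lengths satisfy $d'\ge e'$. By (\ref{divisor}), $(d',e')=(d,e)$. There are three cases.

\medskip\noindent{\bf Case 1:} $e\ge2$. The curves $x=0$ and $y=0$ are the components of the divisor of $\omega$, and the congruences fix the scalars. So the only frames are $(x,y)$ and $(y,x)$.

\medskip\noindent{\bf Case 2:} $d>e=1$. By (\ref{divisor}), $x'=cx$ for some $c\in k^*$. The element $x'-1=y'v'$ is not prime. On the other hand, $R/(x-\lambda)=k[y,v]/(yv-\lambda+1)$ is a domain for $\lambda\ne0,1$. Hence $x'=x$, and $y'$ is a prime factor of $x-1=yv$. So the frames are $(x,y)$, $(x,-v)$ and their reversals.

\medskip\noindent{\bf Case 3:} $d=e=1$. Put
\[
(x_1,\dots,x_5)=\Bigl(x,\ y,\ \frac{1-y}{x},\ \frac{x+y-1}{xy},\ \frac{1-x}{y}\Bigr).
\]
Then $x_{i-1}x_{i+1}=1-x_i$, with indices modulo 5. By (\ref{mutation}), the ten pairs $(x_i,x_{i\pm1})$ are frames.

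Consider a closed curve in $X$ isomorphic to $\A^1$. If no $x_i$ vanishes identically on it, then the degrees $n_i\ge0$ of the restrictions of the $x_i$ satisfy $n_{i-1}+n_{i+1}\le n_i$. Summing over $i$ shows that all $n_i$ are zero, which is impossible because the $x_i$ generate $R$. So the five curves $x_i=0$ are the only such lines.

The two curves of a frame are disjoint lines, whereas $x_i=0$ meets $x_{i+2}=0$. So there are no further frames. The automorphism group acts simply transitively on the ten frames, and is thus the symmetry group of a pentagon.

\medskip
Parts (c) and (d) follow by comparing the types of the frames in each case.
\end{proof}

The next proof uses the degree-rigidity argument of \cite{FKN}.

\begin{corollary}\label{stable}
If $X,X'\in\mathscr{S}_0$ and $X\times\A^n\cong X'\times\A^n$, then $X\cong X'$.
\end{corollary}

\begin{proof}
Identify the polynomial rings in $n$ variables over $R=\OO(S(p,q))$ and over $R'=\OO(X')$. Let $\deg$ be the total degree over $R'$. By symmetry we may assume $\deg x\ge\deg y$. Suppose that $\deg x>0$. Then $x^du=y-p(x)$ forces $d=1$, $\deg u=0$ and $\deg y=\deg x$. In the same way $e=1$ and $\deg v=0$. But now $x(1-uv)=1+v$ gives $\deg x=0$, a contradiction. So $x,y$, and hence $u,v$, have degree 0. Thus $R\subset R'$, and likewise $R'\subset R$.
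\end{proof}

\subsection{Perfect Fields}
Let $k_0$ be a perfect field with algebraic closure $k$ and Galois group $\mathcal G$. For a $k_0$-algebra $L$, define $J_d(L)\subset L[t]/(t^d)$ as before.

\begin{corollary}\label{perfect}
An affine $k_0$-surface whose extension to $k$ lies in $\mathscr{S}_0$ has well-defined lengths $d\ge e$. For given lengths, the $k_0$-isomorphism classes of such surfaces correspond bijectively to:
\begin{itemize}
\item[{\bf (a)}] the elements of $J_d(k_0)\times J_e(k_0)$, if $d>e\ge2$;
\item[{\bf (b)}] the isomorphism classes of pairs $(L,p)$, with $L$ an \'etale quadratic $k_0$-algebra and $p\in J_d(L)$, if $d=e\ge2$;
\item[{\bf (c)}] the isomorphism classes of such pairs with ${\rm Norm}_{L/k_0}(p)=1-t$, if $d>e=1$;
\item[{\bf (d)}] the conjugacy classes of continuous homomorphisms from $\mathcal G$ to the dihedral group of order $10$, if $d=e=1$.
\end{itemize}
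\end{corollary}

\begin{proof}
By Galois descent, we must classify coordinate rings $R$ of members of $\mathscr{S}_0$ equipped with a continuous semilinear action of $\mathcal G$. Let $\Phi$ be the set of frames with lengths $(d,e)$, in this order.

In case (a), $\Phi$ is a single frame, of arbitrary type. In case (b), it has two elements, whose types have arbitrary first entries $p,q$. In case (c), it has two elements, whose types have first entries with product $1-t$. In these three cases, the proof of {\it Theorem\,\ref{iso}} shows that isomorphisms of surfaces correspond to type-preserving bijections of the sets $\Phi$. The same holds for semilinear isomorphisms, with the types conjugated accordingly.

An action on $R$ is therefore the same as a continuous action on $\Phi$ for which the type is equivariant. A two-element $\mathcal G$-set with an equivariant map to $J_d(k)$ is a pair $(L,p)$. This gives (a), (b) and (c). For (d), note that all ten automorphisms of $S(1_1,1_1)$ are defined over the prime field.
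\end{proof}

\subsection{Analytic Isomorphism Classes}

\begin{corollary}\label{analytic}
Over $\C$, the surfaces $S(p,q)$ and $S(p',q')$ are biholomorphic if and only if their unordered pairs of lengths agree.
\end{corollary}

\begin{proof}
If the pairs of lengths differ, the surfaces are not even homeomorphic \cite[Theorem 1.4]{PR}.

The surface $S(p,q)$ is obtained by blowing up $\C^2$ along the two centers and removing the proper transforms of the axes. So a holomorphic automorphism of $\C^2$ which preserves each axis, and carries one pair of centers to another, lifts to a biholomorphism.

Choose a polynomial $\alpha$ with $\alpha(0)=0$ and $\exp\alpha\equiv p\pmod{t^d}$. The map $(x,y)\mapsto(x,y\exp(-\alpha(x)))$ carries the first center to $(x^d,y-1)$, and the second to $(y^e,x-\tilde q(y))$ for some $\tilde q\in J_e$. Next choose $\beta$ with $\beta(0)=0$ and $\exp\beta\equiv\tilde q\pmod{t^e}$. The map $(x,y)\mapsto(x\exp(-\beta(y)),y)$ preserves the center $(x^d,y-1)$, and carries the other one to $(y^e,x-1)$. Hence $S(p,q)$ is biholomorphic to $S(1_d,1_e)$.
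\end{proof}

\noindent{\bf Question.} Over a perfect field $k_0$, which smooth affine surfaces with $\kb=0$ are factorial over $k_0$ but not over its algebraic closure?

\end{document}
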